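# The orders of the finite quotients of a higher rank S-arithmetic group determine the Dedekind zeta function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kammeyer proved that profinitely commensurable higher rank $S$-arithmetic groups are defined over arithmetically equivalent number fields. We show that the profinite completion can be replaced by a set of integers: the orders of the finite quotients, without multiplicities. Only one of the two groups has to be of higher rank, or even arithmetic, and the congruence subgroup property is not assumed. For higher rank groups with that property, we classify exactly which commensurability classes can share such a set of orders. We also settle the triality case of the profinite invariance of the sign of the Euler characteristic, left open by Kammeyer and Serafini.

## 1. Introduction

A *triple* $(k,\mathbf G,S)$ consists of a number field $k$, a simply connected absolutely almost simple $k$-group $\mathbf G$, and a finite set $S$ of places containing the infinite ones. We assume that $\mathbf G$ is isotropic at the finite places in $S$ and that $\sum_{v\in S}\operatorname{rank}_{k_v}\mathbf G\ge1$. The triple has *higher rank* if this sum is at least $2$. An *$S$-arithmetic group* is a subgroup of $\mathbf G(k)$ commensurable with $\mathbf G(\mathcal O_{k,S})$. The *congruence subgroup property* (CSP) means that the congruence kernel is finite.

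For almost all places $v$, with residue field $\mathbb F_v$, the group
$$L_v=\mathbf G(\mathbb F_v)/\text{centre}$$
is finite simple. For a second pair $(k',\mathbf G')$ we write $L'_w$.

### Previous results

- Building on Aka [1], Kammeyer [4] proved that profinitely commensurable higher rank groups satisfy $\zeta_k=\zeta_{k'}$. He also showed that the places of $S$ and $S'$ above each unramified prime have the same residue degrees.
- The strongest subsequent result I know is the adelic superrigidity theorem of Kammeyer–Kionke [5], extended to $S$-arithmetic groups by Kammeyer–Kionke–Köhl [6, Appendix A]. For two superrigid groups, it turns an isomorphism of profinite completions into an isomorphism $\mathbf G\cong\mathbf G'$ over an isomorphism of the adele rings away from $S$ and $S'$. Baumann–Kammeyer [2] study which groups are determined by their finite adele points.
- Extending Kammeyer–Kionke–Raimbault–Sauer [7], Kammeyer–Serafini [8] proved that the congruence completion determines the sign of the Euler characteristic, except possibly in type ${}^6D_4$.

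### New results

For a group $\Gamma$ put
$$\operatorname{Ord}(\Gamma)=\{\,|Q| : Q\text{ is a finite quotient of }\Gamma\,\}\subseteq\mathbb N .$$

**Theorem A.** *Let $\Gamma$ be an $S$-arithmetic group of a higher rank triple $(k,\mathbf G,S)$. Let $\mathbf G'$ be a simply connected absolutely almost simple group over a number field $k'$. Let $\Lambda\le\mathbf G'(k')$ be finitely generated and Zariski dense in $\operatorname{Res}_{k'/\mathbb Q}\mathbf G'$. If $\operatorname{Ord}(\Gamma)=\operatorname{Ord}(\Lambda)$, then:*

1. *$\zeta_k=\zeta_{k'}$;*
2. *$\mathbf G$ and $\mathbf G'$ have the same Cartan–Killing type, or have types $B_n$ and $C_n$;*
3. *for almost every prime $p$ there is a bijection $v\mapsto w$ between the places of $k$ and of $k'$ above $p$ such that $|L_v|=|L'_w|$.*

The group $\Lambda$ may be an infinite $S'$-arithmetic group of any rank, or a thin group. Profinitely commensurable groups have finite index subgroups with the same finite quotients, so Theorem A contains Kammeyer's theorem on the fields. Its hypothesis provides no homomorphism between the completions, so adelic superrigidity does not apply.

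The next theorem shows that the conclusion is optimal.

**Theorem B.** *Let $(k,\mathbf G,S)$ and $(k',\mathbf G',S')$ be higher rank triples with CSP. There exist an $S$-arithmetic group $\Gamma$ and an $S'$-arithmetic group $\Lambda$ with $\operatorname{Ord}(\Gamma)=\operatorname{Ord}(\Lambda)$ if and only if assertion (3) of Theorem A holds and $\mathcal O_{k,S}\cap\mathbb Q=\mathcal O_{k',S'}\cap\mathbb Q$.*

For example, the groups in each of the following pairs have finite index subgroups with equal sets of orders:

- $\mathrm{SL}_3(\mathcal O_k)$ and $\mathrm{SL}_3(\mathcal O_{k'})$, whenever $\zeta_k=\zeta_{k'}$;
- $\mathrm{Sp}_{2n}(\mathbb Z)$ and the split group $\mathrm{Spin}_{2n+1}(\mathbb Z)$, for $n\ge3$;
- $\mathrm{SL}_3(\mathbb Z[i])$ and $\mathrm{SL}_3(\mathbb Z[i,\frac1{2+i}])$.

The last two pairs are not profinitely commensurable, by Theorem C(1) below. So the hypothesis of Theorem A is strictly weaker than those of [4, 5, 6], even for two higher rank groups.

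The rank assumption on $\Gamma$ cannot be dropped. Arithmetic Fuchsian groups exist over every totally real field. They have finite index subgroups that map onto $\mathbb Z$, and for these $\operatorname{Ord}=\mathbb N$.

When the completions themselves are given, we obtain the following. Here $S_p$ is the set of places in $S$ above $p$.

**Theorem C.** *Let $\Gamma$ and $\Lambda$ be $S$- and $S'$-arithmetic groups of triples $(k,\mathbf G,S)$ and $(k',\mathbf G',S')$. Assume either that*

*(a) their congruence completions are commensurable, or that*

*(b) their profinite completions are commensurable and $\Gamma$ has higher rank.*

*Then:*

1. *there is a bijection $v\mapsto w$ from the places outside $S$ to the places outside $S'$, with isomorphisms $\mathbf G_{k_v}\cong\mathbf G'_{k'_w}$ over isomorphisms of local fields $k_v\cong k'_w$;*
2. *for every prime $p$, ramified or not, there is a residue degree preserving bijection $S_p\to S'_p$;*
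3. *$\operatorname{sgn}\chi(\Gamma)=\operatorname{sgn}\chi(\Lambda)$.*

For two higher rank groups, (1) and (2) already follow from [5, 6]. The additions are the one-sided rank hypothesis in (b) and the validity of (3) in all types. The latter settles the case ${}^6D_4$ left open in [8].

### Method

The difficulty in Theorem A is that the order of a quotient does not say which places contribute to it, and without CSP the quotient need not be a congruence quotient. We restrict to orders having a suitable finite set of prime divisors, and maximize a linear function of their prime exponents. The maximizers turn out to form a geometric progression whose length counts places. The proof uses the classification of finite simple groups.

## 2. Notation and quoted results

We write $\nu_\ell$ for the $\ell$-adic valuation. For a set $\Pi$ of primes, a *$\Pi$-number* is a positive integer all of whose prime divisors lie in $\Pi$.

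In Sections 2–5, $\Gamma$ is as in Theorem A. It is finitely generated. Fix a $\mathbb Q$-embedding $\operatorname{Res}_{k/\mathbb Q}\mathbf G\subset\mathrm{SL}_d$. By strong approximation [15, Theorem 7.12], we can discard finitely many primes so that the remaining primes $p$, and the places above them, have the following properties. We call these primes and places *good*.

- We have $p\ge5$, and $p$ is unramified in $k$ and lies below no place of $S$.
- For $v\mid p$, the group $\mathbf G$ has a semisimple model over $\mathcal O_v$, and $\mathbf G(\mathbb F_v)$ is quasisimple.
- The matrices in $\Gamma$ are $p$-integral, and reduction modulo $p$ maps $\Gamma$ onto $\prod_{v\mid p}\mathbf G(\mathbb F_v)\le\mathrm{SL}_d(\mathbb F_p)$.
- The resulting maps $\pi_v\colon\Gamma\to L_v$ give a surjection $\Gamma\to\prod_{v\in V}L_v$ for every finite set $V$ of good places.

In particular,
$$\prod_{v\mid p}|L_v|\le p^{d^2}.\tag{2.1}$$

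We use the following results.

**(F1) Superrigidity** (Margulis [12, Chapter VIII, Theorem B]). Let $\Gamma_1\le\Gamma$ have finite index, and let $\rho\colon\Gamma_1\to\mathrm{GL}_n(F)$ be a representation over a field. If $\operatorname{char}F>0$, then $\rho$ has finite image. If $\operatorname{char}F=0$, then $\rho$ agrees on a finite index subgroup with an algebraic representation of $\operatorname{Res}_{k/\mathbb Q}\mathbf G$ over $F$. In particular $\Gamma_1$ has finite abelianization.

**(F2) Finite simple groups** (see [3]). The outer automorphism group of a nonabelian finite simple group is solvable of derived length at most $3$. A simple group of Lie type in characteristic $p\ge5$ has order divisible by $p(p^2-1)/2$.

For each prime $s$ there is a number $n(s)$ such that every nonabelian simple group of order prime to $s$ embeds in $\mathrm{GL}_{n(s)}$ over a finite field and has Schur multiplier of order at most $n(s)$. Indeed, alternating groups of large degree and classical groups of large rank have order divisible by $s$.

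**(F3) Orders of simple groups** (Kimmerle–Lyons–Sandling–Teague [9, Theorem 6.1], extending Artin). Let $T,T'$ be finite simple groups with $|T|^a=|T'|^b$ for positive integers $a,b$. Then $|T|=|T'|$. Moreover, either $T\cong T'$, or the two groups are $A_2(4)$ and $A_3(2)$, or they are $B_n(q)$ and $C_n(q)$.

Consequently, two simple groups of Lie type in characteristics at least $5$ which have the same order have the same field size, the same order of twisting, and the same type up to exchanging $B_n$ and $C_n$.

**(F4) Finite linear groups** (Larsen–Pink [11, Theorem 0.2]). A finite subgroup $I\le\mathrm{GL}_m(\mathbb F_\ell)$ has normal subgroups $I_3\le I_2\le I_1$ with the following properties. The index $[I:I_1]$ is bounded in terms of $m$ alone. The group $I_1/I_2$ is a possibly empty product of simple groups of Lie type in characteristic $\ell$. The group $I_2/I_3$ is abelian, and $I_3$ is an $\ell$-group.

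**(F5) A Linnik theorem** (Weiss [19]; see also [17, Theorem 1.1]). Let $F/\mathbb Q$ be a finite Galois extension. There is an integer $c_0$ such that, for every $g\in\operatorname{Gal}(F/\mathbb Q)$ and every sufficiently large prime $\ell$, some prime $p\le\ell^{c_0}$ with $p\equiv1\pmod\ell$ has Frobenius class $[g]$.

To obtain this form, recall the cited bound. Suppose a conjugacy class of $\operatorname{Gal}(M/\mathbb Q)$ meets an abelian subgroup with fixed field $K$. Then the least prime in that class is $O_K(\mathcal Q^c)$, where $c$ is absolute and $\mathcal Q$ is the largest norm of the conductor of a character of $\operatorname{Gal}(M/K)$. Take $M=F(\mu_\ell)$, the class of $(g,1)$, and the subgroup $\langle g\rangle\times(\mathbb Z/\ell)^\times$. Then $K$ is independent of $\ell$, and $\mathcal Q=O_F(\ell^{[K:\mathbb Q]})$.

## 3. Simple quotients of bounded rank

The following consequence of superrigidity is of a standard kind. We include a proof.

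**Lemma 1.** *Let $\Gamma_1\le\Gamma$ have finite index and let $n\ge1$. There is a number $b$ with the following property. Suppose $\varphi\colon\Gamma_1\to T$ is an epimorphism onto a nonabelian simple group $T\le\mathrm{GL}_n(F)$, with $F$ a finite field and $|T|>b$. Then $\varphi=\alpha\circ\pi_v|_{\Gamma_1}$ for a good place $v$ and an isomorphism $\alpha\colon L_v\to T$.*

*Proof.* Since $\Gamma_1$ is finitely generated, there is a universal representation $\rho\colon\Gamma_1\to\mathrm{GL}_n(\mathcal R)$ over a finitely generated commutative ring $\mathcal R$. For a prime ideal $\mathfrak q$, let $\rho_{\mathfrak q}$ be its reduction modulo $\mathfrak q$.

The ring $\mathcal R$ has finitely many minimal primes. Let $\mathfrak q$ run through those for which $\mathcal R/\mathfrak q$ has characteristic zero. By (F1) there are a finite index normal subgroup $\Gamma_2\le\Gamma_1$ and an integer $e$ such that, on $\Gamma_2$, the entries of every $\rho_{\mathfrak q}(\gamma)$ are polynomials of degree at most $e$ in the entries of $\gamma$. The coefficients lie in the fraction field of $\mathcal R/\mathfrak q$.

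Consider the finite dimensional space of functions $\Gamma_2\to\mathbb Q$ given by rational polynomials of degree at most $e$. Choose a basis $f_1,\dots,f_h$ and elements $\gamma_j\in\Gamma_2$ with $f_i(\gamma_j)=\delta_{ij}$. Then
$$\rho_{\mathfrak q}(\gamma)=\sum_i f_i(\gamma)\,\rho_{\mathfrak q}(\gamma_i)\qquad(\gamma\in\Gamma_2).\tag{3.1}$$
Choose a positive integer $M$ such that:

- the $f_i$ are given by polynomials over $\mathbb Z[1/M]$;
- $M$ is divisible by every positive characteristic occurring at a minimal prime of $\mathcal R$;
- every $p\nmid M$ is good, and $\Gamma_2$ maps onto $\prod_{v\mid p}\mathbf G(\mathbb F_v)$.

The map $\varphi$ is induced by a ring homomorphism $\mathcal R\to F$. Let $p=\operatorname{char}F$.

If $p\mid M$, this homomorphism kills one of the finitely many primes minimal over $M\mathcal R$. The representations at these primes have finite image by (F1). So $|T|$ is bounded, and a large $b$ excludes this case.

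If $p\nmid M$, the homomorphism factors through $(\mathcal R/\mathfrak q)[1/M]$ for one of the primes $\mathfrak q$ above. By (3.1), $\varphi|_{\Gamma_2}$ factors through reduction modulo $p$.

Take $b\ge[\Gamma_1:\Gamma_2]$. Then $\varphi(\Gamma_2)=T$, so $T$ is a simple quotient of the product of the quasisimple groups $\mathbf G(\mathbb F_v)$ with $v\mid p$. Hence $T\cong L_v$ and $\Gamma_2\cap\ker\varphi=\Gamma_2\cap\ker\pi_v$ for some $v\mid p$. The normal subgroup $\pi_v(\ker\varphi)$ of $L_v$ has order at most $[\Gamma_1:\Gamma_2]<|L_v|$, so it is trivial. Comparing indices gives $\ker\varphi=\Gamma_1\cap\ker\pi_v$. ∎

## 4. Finite quotients whose order omits a prime

In this section fix an odd prime $s$ and an integer $C$. The letter $\ell$ denotes a prime with $\ell\equiv1\pmod s$. Call a finite group $Q$ *$\ell$-small* if
$$s\nmid|Q|\qquad\text{and}\qquad\nu_\ell(|Q|)\le C .$$
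Quotients of $\ell$-small groups are $\ell$-small.

**Lemma 2.** *There is a number $J=J(C)$ with the following property. Let $Q$ be $\ell$-small, and let $A$ be a minimal normal subgroup of order divisible by $\ell$. Then the image of $Q$ in $\operatorname{Out}(A)$ has a normal subgroup of index at most $J$ which is solvable of derived length at most $3$.*

*Proof.* Suppose $A=T^m$ with $T$ nonabelian simple. Then $m\le C$ and $\operatorname{Out}(A)=\operatorname{Out}(T)\wr\operatorname{Sym}(m)$, so (F2) applies.

Otherwise $A=\mathbb F_\ell^m$ with $m\le C$, and the image $I\le\mathrm{GL}_m(\mathbb F_\ell)$ is irreducible. Apply (F4). Irreducibility gives $I_3=1$. A simple group of Lie type in characteristic $\ell$ has order divisible by $(\ell-1)/2$, hence by $s$. Therefore $I_1=I_2$, and this group is abelian. ∎

**Lemma 3.** *Let $A\le Y$ be normal subgroups of a finite group $X$. Suppose that $A$ is a central $\ell$-group and $\ell\nmid[Y:A]$. Suppose also that $X/Y$ is a possibly empty product of nonabelian simple groups whose Schur multipliers have order prime to $\ell$. Then $A$ is a direct factor of $X$.*

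*Proof.* Since $Y/A$ has order prime to $\ell$ and $X/Y$ is perfect,
$$H^2(X/A,A)\cong H^2(X/Y,A)\cong\operatorname{Hom}(H_2(X/Y,\mathbb Z),A)=0 .$$
So the central extension splits. ∎

For a finite quotient $Q=\Gamma/N$, let $V(Q)$ be the set of good places $v$ with $N\le\ker\pi_v$. Let $R(Q)$ be the kernel of the surjection $Q\to\prod_{v\in V(Q)}L_v$. Thus
$$|Q|=|R(Q)|\prod_{v\in V(Q)}|L_v|.\tag{4.1}$$
The next proposition is our substitute for CSP.

**Proposition 4.** *If $\ell$ is sufficiently large in terms of $\Gamma$, $s$ and $C$, then $\ell\nmid|R(Q)|$ for every $\ell$-small quotient $Q$ of $\Gamma$.*

*Proof.* Intersect all subgroups of $\Gamma$ of index at most $J$, and let $\Gamma_1$ be the third derived subgroup of this intersection. It is normal in $\Gamma$, and it has finite index by (F1). Let $b$ be given by Lemma 1 for $\Gamma_1$ and $n=n(s)$. Assume that
$$\ell>\max\{b,\ n(s),\ [\Gamma:\Gamma_1],\ |\Gamma_1^{\rm ab}|\}.$$

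Suppose that $\ell$ divides $|R(Q)|$. In a chief series of $Q$ through $R(Q)$, let $A/B$ be the highest factor below $R(Q)$ of order divisible by $\ell$. Replacing $Q$ by $Q/B$ does not change $V(Q)$. So we may assume that $A\le R(Q)$ is minimal normal in $Q=\Gamma/N$, that $\ell$ divides $|A|$, and that $\ell\nmid[R(Q):A]$.

Let $Q_1$ be the image of $\Gamma_1$ in $Q$. Since $[Q:Q_1]<\ell\le|A|$, the normal subgroup $A\cap Q_1$ is nontrivial. Hence $A\le Q_1$. By Lemma 2 and the choice of $\Gamma_1$, the group $Q_1$ acts on $A$ by inner automorphisms.

*Case 1: $A$ is abelian.* Then $A$ is central in $Q_1$. The group $Q_1/(Q_1\cap R(Q))$ is normal in $\prod_{v\in V(Q)}L_v$, so it is a product of some of the factors. By (F2), Lemma 3 applies and shows that $A$ is a direct factor of $Q_1$. Then $\ell$ divides $|\Gamma_1^{\rm ab}|$, a contradiction.

*Case 2: $A=T^m$ with $T$ nonabelian simple.* Conjugation gives a retraction $Q_1\to\operatorname{Inn}(A)=A$. Projecting to one factor, we obtain an epimorphism
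$$\varphi\colon\Gamma_1\to Q_1\to T$$
which is nontrivial on the preimage of $A$. We have $s\nmid|T|$ and $|T|\ge\ell>b$. By (F2) and Lemma 1, $\varphi=\alpha\circ\pi_v|_{\Gamma_1}$ for some good $v$ and some isomorphism $\alpha$.

In particular $N\cap\Gamma_1\le\ker\pi_v$. So the normal subgroup $\pi_v(N)$ of $L_v$ has order at most $[\Gamma:\Gamma_1]<|L_v|$, and is trivial. Thus $v\in V(Q)$. But then $\pi_v$ kills the preimage of $R(Q)$, and so $\varphi$ kills the preimage of $A$. This is a contradiction. ∎

We have no such control over the quotients of $\Lambda$. For them we use a statement about arbitrary finite groups.

**Lemma 5.** *Let $\ell>\max\{J,n(s)\}$. Let $Q$ be $\ell$-small, and let $\varphi\colon Q\to T$ be an epimorphism onto a nonabelian simple group of order divisible by $\ell$. Then $Q$ has a normal subgroup of order $u|T|$ for some integer $u$ prime to $\ell$.*

*Proof.* Let $K$ be minimal among the normal subgroups of $Q$ with $\varphi(K)=T$, and put $K_0=K\cap\ker\varphi$. By minimality $K$ is perfect, and every normal subgroup of $Q$ properly contained in $K$ lies in $K_0$. We show that $u=|K_0|$ is prime to $\ell$.

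Suppose not. As in the previous proof, we factor out a normal subgroup of $Q$ contained in $K_0$. This preserves the minimality of $K$. We may then assume that $K_0$ contains a minimal normal subgroup $A$ of $Q$ such that $\ell$ divides $|A|$ and $\ell\nmid[K_0:A]$.

The kernel of $K\to\operatorname{Out}(A)$ is normal in $Q$. If it were proper in $K$, it would lie in $K_0$. Then $T$ would be a section of the image of $Q$ in $\operatorname{Out}(A)$, and Lemma 2 would give $|T|\le J<\ell$. This is impossible, so $K$ acts on $A$ by inner automorphisms.

If $A$ is nonabelian, then $K=A\times C_K(A)$. The subgroup $C_K(A)$ is normal in $Q$ and proper in $K$. So both factors lie in $K_0$, which is absurd.

If $A$ is abelian, it is central in $K$. By Lemma 3 it is a direct factor of $K$. This contradicts the fact that $K$ is perfect. ∎

## 5. Proof of Theorem A

Enlarging $d$, assume that $\operatorname{Res}_{k'/\mathbb Q}\mathbf G'\subset\mathrm{SL}_d$ as well. By strong approximation for Zariski dense subgroups (Nori [13], Weisfeiler [18]), reduction maps $\Lambda$ onto $\prod_{w\mid p}\mathbf G'(\mathbb F_w)\le\mathrm{SL}_d(\mathbb F_p)$ for almost all $p$. Apart from the equality of the sets of orders, this is the only property of $\Lambda$ that we use.

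Let $D$ and $D'$ be the absolute Dynkin diagrams of $\operatorname{Res}_{k/\mathbb Q}\mathbf G$ and $\operatorname{Res}_{k'/\mathbb Q}\mathbf G'$. Let $E/\mathbb Q$ be a finite Galois extension, containing $k$ and $k'$, such that the Galois actions on $D$ and $D'$ factor through $\operatorname{Gal}(E/\mathbb Q)$.

**Proposition 6.** *For every $g\in\operatorname{Gal}(E/\mathbb Q)$ there are arbitrarily large primes $p$ with Frobenius class $[g]$ such that, for all integers $t$,*
$$\#\{w\mid p: |L'_w|=t\}\ \le\ \#\{v\text{ good}: |L_v|=t\}.$$

*Proof.* **Step 1: choice of primes.** Fix a prime $s>d+1$ unramified in $E$. Let $c_0$ be given by (F5) for the field $E(\mu_s)$, and put
$$C=c_0d^2(d^2+1).$$
Let $\ell\equiv1\pmod s$ be any sufficiently large prime, so that Proposition 4 and Lemma 5 apply. By (F5) there is a prime $p\le\ell^{c_0}$ which has Frobenius class $[g]$ in $E$, is a primitive root modulo $s$, and satisfies $p\equiv1\pmod\ell$. Since $p>\ell$, it can be made arbitrarily large.

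We may assume that $t=|L'_w|$ for some $w\mid p$. Let $\Pi$ be the set of prime divisors of $t$. By (F2), $\ell\in\Pi$. Since $p$ has order $s-1>d$ modulo $s$, the prime $s$ does not divide $|\mathrm{SL}_d(\mathbb F_p)|$. Hence $s\notin\Pi$.

Let $\mathcal N$ be the set of $\Pi$-numbers $n\le t^{d^2+1}$ that belong to $\operatorname{Ord}(\Gamma)=\operatorname{Ord}(\Lambda)$. Since $t\le p^{d^2}$, we have $t^{d^2+1}\le\ell^C$. So every group whose order lies in $\mathcal N$ is $\ell$-small.

Let $V$ be the set of good places $v$ for which $|L_v|$ is a $\Pi$-number. The residue characteristic of such a place divides $|L_v|$, so it lies in $\Pi$. Thus $V$ is finite, and (2.1) gives
$$\prod_{v\in V}|L_v|\le\prod_{r\in\Pi}r^{d^2}\le t^{d^2}.\tag{5.1}$$

**Step 2: a linear function of the exponents.** Choose positive real numbers $x_r$, for $r\in\Pi\setminus\{\ell\}$, which are linearly independent over $\mathbb Q$. For a $\Pi$-number $n$ put
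$$\psi(n)=\sum_{r\in\Pi\setminus\{\ell\}}x_r\bigl(\nu_r(t)\,\nu_\ell(n)-\nu_\ell(t)\,\nu_r(n)\bigr).$$
Then $\psi(nn')=\psi(n)+\psi(n')$. Moreover:

(i) if $\ell\nmid n$, then $\psi(n)\le0$, with equality only for $n=1$;

(ii) $\psi(n)=0$ if and only if $n^{\nu_\ell(t)}=t^{\nu_\ell(n)}$.

Let $V_+$ and $V_0$ be the sets of $v\in V$ with $\psi(|L_v|)>0$ and $\psi(|L_v|)=0$, respectively. By (ii) and (F3),
$$V_0=\{v\text{ good}:|L_v|=t\}.$$
Put $m=|V_0|$ and $n_0=\prod_{v\in V_+}|L_v|$. By (5.1), $n_0t^m\le t^{d^2}$. Since $\Gamma$ maps onto $\prod_{v\in V_+}L_v$, we have $n_0\in\mathcal N$.

**Step 3: the maximizers of $\psi$.** We claim that
$$n\in\mathcal N\ \text{ and }\ \psi(n)\ge\psi(n_0)\quad\Longrightarrow\quad n\in\{n_0,\,n_0t,\,\dots,\,n_0t^m\}.\tag{5.2}$$
Write $n=|Q|$ for a quotient $Q$ of $\Gamma$. Then $V(Q)\subseteq V$, and by (4.1),
$$\psi(n)=\psi(|R(Q)|)+\sum_{v\in V(Q)}\psi(|L_v|).$$
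By Proposition 4 and (i), the first term is at most $0$, with equality only if $R(Q)=1$. The sum is at most $\psi(n_0)$, with equality only if $V_+\subseteq V(Q)\subseteq V_+\cup V_0$. This proves (5.2).

**Step 4: comparison with $\Lambda$.** Now let $Q$ be a quotient of $\Lambda$ of order $n_0$.

Suppose that $Q$ has a simple quotient of order $t$. By Lemma 5, $Q$ has a quotient of order $n=n_0/(ut)$ with $\ell\nmid u$. Then $n\in\mathcal N$ and
$$\psi(n)=\psi(n_0)-\psi(u)\ge\psi(n_0).$$
Since $n<n_0$, this contradicts (5.2). So $Q$ has no simple quotient of order $t$.

Suppose finally that there are $m+1$ distinct places $w_0,\dots,w_m$ above $p$ with $|L'_{w_i}|=t$. Then $\Lambda$ maps onto $P=\prod_iL'_{w_i}$. By the previous paragraph, $P$ and $Q$ have no common nontrivial quotient. By Goursat's lemma, $\Lambda$ maps onto $Q\times P$.

The order of $Q\times P$ is $n_0t^{m+1}\le t^{d^2+1}$, so it lies in $\mathcal N$. Also $\psi(n_0t^{m+1})=\psi(n_0)$. This contradicts (5.2). Hence there are at most $m$ such places. ∎

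*Proof of Theorem A.* Proposition 6 gives places with $|L'_w|=|L_v|$. By (F3), this proves (2).

The connected components of $D$ are indexed by $\operatorname{Hom}(k,E)$. For $g\in\operatorname{Gal}(E/\mathbb Q)$, let $a(g;f,\tau)$ be the number of $\langle g\rangle$-orbits of length $f$ on the components for which $g^f$ acts on a component of the orbit with order $\tau$. Define $a'(g;f,\tau)$ from $D'$ in the same way.

For almost every prime $p$ with Frobenius class $[g]$, the number $a(g;f,\tau)$ counts the places $v\mid p$ of residue degree $f$ for which $L_v$ has twisting of order $\tau$. The same holds for $a'$. So Proposition 6 and (F3) give
$$a'(g;f,\tau)\le a(g;f,\tau)\qquad\text{for all }g,f,\tau.\tag{5.3}$$

Take $f=1$ and sum over $\tau$. This shows that the permutation character of $\operatorname{Hom}(k',E)$ is pointwise at most that of $\operatorname{Hom}(k,E)$. Both actions are transitive, so both characters have average value $1$. They are therefore equal. This is equivalent to $\zeta_k=\zeta_{k'}$ [14], which proves (1).

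In particular, for every $g$,
$$\sum_{f,\tau}f\,a'(g;f,\tau)=[k':\mathbb Q]=[k:\mathbb Q]=\sum_{f,\tau}f\,a(g;f,\tau).$$
So equality holds throughout (5.3). Together with (2) and the equality $|B_n(q)|=|C_n(q)|$, this proves (3). ∎

## 6. Proof of Theorem B

**Local quotients.** Put $K_v=\mathbf G(\mathcal O_v)$ and $q_v=|\mathbb F_v|$. Let $K_v(n)$, for $n\ge1$, be the principal congruence subgroups. The following standard facts hold for almost all $v$, where $p$ is the residue characteristic.

- The centre $Z_v$ of $K_v$ has order prime to $p$ and maps isomorphically onto the centre of $\mathbf G(\mathbb F_v)$.
- Each layer $K_v(n)/K_v(n+1)$ is the adjoint module. It has order $q_v^{\dim\mathbf G}$ and is a nontrivial irreducible $\mathbb F_p[\mathbf G(\mathbb F_v)]$-module.
- The $p$-th power map induces an isomorphism from each layer to the next.

Let $N$ be an open normal subgroup of $K_v$. If $N$ maps onto $\mathbf G(\mathbb F_v)$, then $[N,K_v(n)]$ covers the $n$-th layer for every $n$, so $N=K_v$. Otherwise $N\le Z_v\times K_v(1)$. Since these factors have coprime orders, $N=Z\times N_1$ with $Z\le Z_v$ and $N_1\le K_v(1)$. If $n$ is maximal with $N_1\le K_v(n)$, then irreducibility and the $p$-th power maps give $N_1=K_v(n)$.

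Thus the nontrivial finite continuous quotients of $K_v$ are the groups $K_v/ZK_v(n)$. Such a group maps onto $L_v$, has centre $Z_v/Z$, and has order
$$[Z_v:Z]\,|L_v|\,q_v^{(n-1)\dim\mathbf G}.$$

**Product subgroups.** Let $P$ be a sufficiently large finite set of primes, and write $v\nmid P$ for finite places not above $P$. By CSP and strong approximation, a given $S$-arithmetic group has a finite index subgroup $\Gamma_0$ with
$$\widehat{\Gamma_0}\cong U\times\prod_{v\nmid P}K_v,\qquad U=\prod_{p\in P^*}U_p.\tag{6.1}$$
Here $P^*=\{p\in P:1/p\notin\mathcal O_{k,S}\}$, and $U_p$ is an open pro-$p$ subgroup of $\prod_{v\mid p,\,v\notin S}\mathbf G(k_v)$. In particular each $U_p$ is infinite.

To see this, pass to a finite index subgroup whose profinite completion meets the congruence kernel trivially. Its completion is then open in the adelic group away from $S$, so it contains an open subgroup of the form (6.1).

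**Sufficiency.** We claim that $\operatorname{Ord}(\Gamma_0)$ consists exactly of the numbers
$$u\,z\prod_{v\in V}|L_v|\,q_v^{\,j_v\dim\mathbf G}.\tag{6.2}$$
Here $u$ is a $P^*$-number, $V$ is a finite set of places $v\nmid P$, the $j_v$ are nonnegative integers, and $z$ divides $\prod_{v\in V}|Z_v|$.

All these numbers occur. Indeed, an infinite pro-$p$ group has quotients of every $p$-power order, and the abelian group $\prod_{v\in V}Z_v$ has a subgroup of index $z$.

Conversely, let $Q$ be a finite quotient of $\Gamma_0$. Let $Q_v$ be the image of $K_v$, and let $Q'$ be the image of $\prod_{v\nmid P}K_v$. The $Q_v$ commute with one another, and almost all are trivial. So the kernel of $\prod_vQ_v\to Q'$ is central, and $|Q'|$ has the form (6.2) with $u=1$. Finally $Q/Q'$ is a quotient of $U$. This proves the claim.

Now assume the two conditions of the theorem. Choose one sufficiently large $P$ for both triples, containing the exceptional primes of assertion (3). The sets $P^*$ then agree. By (F3), the number $|L_v|$ determines $q_v$, $\dim\mathbf G$ and $|Z_v|$. So the sets (6.2) agree for the two triples.

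**Necessity.** Assertion (3) holds by Theorem A. A subring of $\mathbb Q$ is determined by the primes invertible in it. So it suffices to prove the following criterion:

> $1/p\notin\mathcal O_{k,S}$ if and only if there is a finite set $\Pi$ of primes such that $\nu_p$ is unbounded on the $\Pi$-numbers in $\operatorname{Ord}(\Gamma)$.

If $1/p\notin\mathcal O_{k,S}$, there is a place $v\mid p$ outside $S$. The closure of $\Gamma$ in $\mathbf G(k_v)$ is infinite and virtually pro-$p$. Its finite quotients supply the required numbers.

Suppose instead that all places above $p$ lie in $S$. Take $\Gamma_0\le\Gamma$ as in (6.1), and fix a finite set $\Pi$. In a quotient of $\Gamma$ whose order is a $\Pi$-number, the image of $K_v$ is trivial whenever the residue characteristic of $v$ lies outside $P\cup\Pi$. Only finitely many factors of (6.1) remain, and each is virtually pro-$r$ for a prime $r\ne p$. Hence $\nu_p$ is bounded on these orders. ∎

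## 7. Proof of Theorem C

### Parts (1) and (2)

Following Aka [1], we compare $p$-adic Lie algebras. Put
$$G_p=\prod_{v\mid p,\ v\notin S}\mathbf G(k_v),\qquad\mathfrak g_p=\operatorname{Lie}_{\mathbb Q_p}G_p,$$
and define $G'_p$ and $\mathfrak g'_p$ in the same way. We first show that $\mathfrak g_p\cong\mathfrak g'_p$ for every $p$.

*Case (a).* By strong approximation, the congruence completions are compact open subgroups of the adelic groups away from $S$ and $S'$. So there is a continuous homomorphism from an open subgroup $\prod_{v\notin S}U_v$ of the first completion onto an open subgroup of $G'_p$.

Shrinking the domain, we may assume that the image is pro-$p$. We may also assume that each $U_v$ is either a pro-$r$ group or an extension of a finite perfect group by a pro-$r$ group, where $r$ is the residue characteristic of $v$. The homomorphism then kills $U_v$ for $v\nmid p$. Hence $\mathfrak g'_p$ is a quotient of $\mathfrak g_p$. By symmetry the two are isomorphic.

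*Case (b).* Passing to finite index subgroups, assume that $\widehat\Gamma\cong\widehat\Lambda$. The image of $\Gamma\to\widehat\Lambda\to G'_p$ has compact open closure. By (F1), this map agrees on a finite index subgroup with a surjective morphism of $\mathbb Q_p$-groups
$$\prod_{v\mid p}\operatorname{Res}_{k_v/\mathbb Q_p}\mathbf G\longrightarrow\prod_{w\mid p,\ w\notin S'}\operatorname{Res}_{k'_w/\mathbb Q_p}\mathbf G' .$$
This morphism kills some of the factors and is an isogeny on the product of the others. So $\Gamma$ is bounded in each surviving factor. It is unbounded in $\mathbf G(k_v)$ for $v\in S_p$, because that group is noncompact and $\Gamma$ is a lattice in $\prod_{v\in S}\mathbf G(k_v)$. Hence $\mathfrak g'_p$ is a quotient of $\mathfrak g_p$. If $\Lambda$ has higher rank, symmetry finishes the argument.

Suppose that $\Lambda$ has rank one. If $S'$ contained a finite place, then $\Lambda$ would act properly on a tree, and so would be infinite and virtually free. Some finite index subgroup of $\Lambda$, and hence of $\Gamma$, would then have infinite abelianization, contrary to (F1). So $S'$ contains no finite place. Theorem A now gives
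$$\dim\mathfrak g'_p=[k':\mathbb Q]\dim\mathbf G'=[k:\mathbb Q]\dim\mathbf G\ge\dim\mathfrak g_p .$$
Thus $\mathfrak g_p\cong\mathfrak g'_p$ in this case too.

The simple ideals of $\mathfrak g_p$ are the algebras $\operatorname{Lie}(\mathbf G)\otimes_kk_v$ for $v\mid p$ with $v\notin S$. The centroid of such an ideal is $k_v$. An isomorphism $\mathfrak g_p\cong\mathfrak g'_p$ therefore matches the places, and is semilinear over isomorphisms $k_v\cong k'_w$. In characteristic zero, a simply connected semisimple group is determined by its Lie algebra. This proves (1).

By (1), almost all primes have the same residue degrees in $k$ and $k'$. By [14], the same then holds for all primes. Removing the places matched in (1) gives (2).

### Part (3)

For a finite place $v$ let $q(\mathbf G_v)=\operatorname{rank}_{k_v}\mathbf G$. For an infinite place let $q(\mathbf G_v)$ be half the dimension of the symmetric space of $\mathbf G(k_v)$. Let $\mathbf G^*$ be the quasi-split inner form of $\mathbf G$. We use two results.

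- **Harder and Serre** ([16, Théorème 10]; see also [8, Section 2]). We have $\chi(\Gamma)\ne0$ if and only if the real group $(\operatorname{Res}_{k/\mathbb Q}\mathbf G)_{\mathbb R}$ has an anisotropic maximal torus. In that case
$$\operatorname{sgn}\chi(\Gamma)=\prod_{v\in S}(-1)^{q(\mathbf G_v)}.$$
- **Kottwitz** [10]. The signs $e(\mathbf G_v)=(-1)^{q(\mathbf G^*_v)-q(\mathbf G_v)}$ satisfy $\prod_ve(\mathbf G_v)=1$, where the product runs over all places.

Combining them, if $\chi(\Gamma)\neq0$ then
$$\operatorname{sgn}\chi(\Gamma)=\prod_{v\notin S}e(\mathbf G_v)\cdot\prod_{v\in S}(-1)^{q(\mathbf G_v^*)}.\tag{7.1}$$
By (1), the first product is the same for both triples. It remains to compare the vanishing conditions and the second products.

Let $D$, $D'$ and $E$ be as in Section 5, and let $g\in\operatorname{Gal}(E/\mathbb Q)$. By Chebotarev's theorem, $g$ is a Frobenius element at a prime $p$ which is unramified in $E$ and lies below no place of $S$ or $S'$. By (1), the two restrictions of scalars are isomorphic over $\mathbb Q_p$. Hence
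$$D\cong D'\ \text{ as Dynkin diagrams with an action of }\langle g\rangle,\quad\text{for every }g.\tag{7.2}$$

*Infinite places.* Apply (7.2) to complex conjugation. It shows that the two real groups have isomorphic quasi-split inner forms. The existence of an anisotropic maximal torus depends only on the inner class, so $\chi(\Gamma)=0$ if and only if $\chi(\Lambda)=0$. Also $\sum_{v\mid\infty}q(\mathbf G_v^*)$ is the same for both triples.

*Finite places.* By (7.2), the vertex sets of $D$ and $D'$ have the same permutation character. So every subgroup of $\operatorname{Gal}(E/\mathbb Q)$ has equally many orbits on the two sets. Apply this to a decomposition group at an arbitrary prime $p$, possibly ramified. Its number of orbits on the vertices of $D$ is
$$\operatorname{rank}_{\mathbb Q_p}\operatorname{Res}_{k/\mathbb Q}\mathbf G^*=\sum_{v\mid p}q(\mathbf G^*_v).$$
This sum is therefore the same for both triples. Subtracting the terms matched in (1) gives
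$$\sum_{v\in S_p}q(\mathbf G_v^*)=\sum_{w\in S'_p}q(\mathbf G_w'^{\,*}).$$

So the second products in (7.1) agree whenever the Euler characteristics are nonzero. This proves (3). ∎
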